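\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Nodes and Singular Patterns]{Nodes of Stable Maps into the Plane \\ with a Prescribed Singular Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wrazidlo determined the possible numbers of cusps and loops of a generic map from a compact surface into the plane with given boundary condition and singular pattern, and asked for a version that also counts the nodes of the apparent contour.
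We prove two inequalities for these three numbers, in terms of invariants of the boundary curve.
They are the only new restrictions as soon as the genus and the combined number of cusps and nodes exceed a bound that is linear in the size of the boundary curve.
For fold maps a dichotomy results.
With one singular arc and a fixed number of loops, the least number of nodes grows linearly with the genus, and we compute it exactly in large genus.
With two or more singular arcs it is bounded independently of the surface and of the number of loops.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{whi} showed that a small perturbation leaves a smooth map $F$ from a surface to the plane with only two kinds of singular points, namely fold points, modelled on $(x,y)\mapsto(x,y^2)$, and cusps, modelled on $(x,y)\mapsto(x,xy+y^3)$.
Such a map is called \emph{generic}, and it is a \emph{fold map} if it has no cusps.
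Its singular locus $S(F)$ is a curve, whose image is the \emph{(apparent) contour}.
We call $F$ \emph{stable} if $F|_{S(F)}$ is injective except for finitely many \emph{nodes}, that is, transverse double points formed by interior fold points.

For closed surfaces the numbers of cusps, singular components and nodes are well understood.
The possible singular loci are known by work of Eliashberg \cite{eli} and Ryabichev \cite{rya}.
Pignoni \cite{pig} related cusps and nodes to the genus, and T.~Yamamoto \cite{yam1} found all values of the three numbers for orientable surfaces.
A recurring fact is that, without cusps, large genus forces many nodes or many singular components; see Gromov \cite{gro}, the recent sharp bounds of Drouin and Kahmeyer \cite{dk}, and \cite{bai,gut} for boundaries of immersed surfaces.
For surfaces with boundary, T.~Yamamoto \cite{yam2} minimized the sum of the numbers of cusps and nodes in homotopy classes of maps that are non-singular near the boundary.

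Wrazidlo \cite{wra} fixes the map near the boundary and lets the singular locus run into it.
He determines the possible numbers of cusps and singular components, and in \cite[Remark 8.1]{wra} he proposes to extend his main theorem so as to include the nodes.
This is the problem we address.

We need some terminology.
Let $W$ be a connected compact surface with collared boundary $P$.
A \emph{pattern} $(f,\varphi)$ consists of a fold map $f\colon(-\varepsilon,\varepsilon)\times P\to\R^2$ with $S(f)$ transverse to $P=\{0\}\times P$, and a partition $\varphi$ of $P_f=S(f)\cap P$ into pairs.
A \emph{realization} is a generic map $F\colon W\to\R^2$ that agrees with $f$ near $P$ and whose singular arcs connect the points of $P_f$ according to $\varphi$.
The closed components of $S(F)$ are its \emph{loops}.
The pairs $(c,l)$ for which there is a realization with $c$ cusps and $l$ loops are the subject of \cite[Theorems 1.1 and 1.2, Proposition 9.4]{wra}.

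As in \cite[Theorem 1.2]{wra}, we assume that $|P_f|=2k>0$.
We also assume throughout that $f$ is in general position: the \emph{boundary curve} $\gamma=f|_P$ is an immersion whose only multiple points are transverse double points outside $f(P_f)$.
We put
$$\|f\|=\#\{\text{double points of }\gamma\}+|P_f|+\#\{\text{components of }P\}.$$
The \emph{type} of $W$ is the orientation $\sigma$ of $P$ induced by a chosen orientation of $W$, or else the fact that $W$ is non-orientable.
In Section \ref{invariants} we define an integer $d(f)\geq0$ and, for $k=1$, a number $\kappa(f)$.
Both are read off from the boundary curve, and depend on $W$ only through its type.

Call $(c,l,n)\in\N^3$ \emph{admissible} if $(f,\varphi)$ has a realization on $W$ with $c$ cusps and $l$ loops, and
\begin{align}
l+n&\geq d(f), \label{first}\\
l+n&\geq \kappa(f)-\tfrac12\bigl(\chi(W)+c\bigr)\qquad\text{in case }k=1. \label{second}
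\end{align}
We say that $(c,l,n)$ \emph{occurs} if some stable realization on $W$ has $c$ cusps, $l$ loops and $n$ nodes.

\begin{theorem}\label{main1}
There are a universal constant $C$ and, for each $f$, an integer $K(f)$ such that the following hold for all $W$ and $\varphi$.
\begin{enumerate}[(a)]
\item Every triple that occurs is admissible.
\item If $\chi(W)\leq-C\|f\|$, then every admissible triple with $c+n\geq C\|f\|$ occurs.
If in addition $W$ is non-orientable, then $c+l+n\geq C\|f\|$ suffices.
\item For any value of $\chi(W)$, every admissible triple with $n\geq K(f)$ occurs.
\end{enumerate}
\end{theorem}

The condition on $c+n$ cannot be dropped, and its linear order is optimal (Proposition \ref{curls}).
Our second result concerns fold maps, the case treated in \cite[Theorem 1.2]{wra}.

\begin{theorem}\label{main2}
Suppose that $(f,\varphi)$ has a realization on $W$ with no cusps and $l$ loops.
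Then there is an integer $\nu\geq0$ such that $(0,l,n)$ occurs if and only if $n\geq\nu$.
\begin{enumerate}[(a)]
\item Let $k=1$, and put $t=\kappa(f)-\chi(W)/2-l$.
Then $\nu=t$ if $t\geq K(f)$, and $\nu\leq K(f)$ otherwise.
\item If $k\geq2$, then $\nu\leq K(f)$.
\item Let $k\geq2$, let $\gamma$ be an embedding, and let every component of $P$ meet $S(f)$.
If $W$ is orientable and $\chi(W)\leq-C\|f\|$, then $\nu=0$.
\end{enumerate}
\end{theorem}

Thus the lower bound by the genus, familiar from closed surfaces, survives for one singular arc and disappears for two.
The reason is that a band between two disjoint arcs of the contour adds a handle to the surface and leaves two disjoint arcs.

We do not decide which admissible triples occur below the thresholds of Theorem \ref{main1}, except in Theorem \ref{main2}(c).
Also, our maps are built by cutting and gluing sheets over the plane.
We do not claim that they can be reached by the cusp creations and eliminations of \cite{wra}, which give no control over nodes.

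Section \ref{moves} collects the modifications we use.
Section \ref{invariants} introduces $d(f)$ and $\kappa(f)$ and proves the two inequalities.
In Section \ref{branched} we construct optimal extensions of $f$ that are allowed to have branch points.
These are removed in Sections \ref{proof1} and \ref{proof2}, where the theorems are proved.
Section \ref{applications} contains consequences and examples.

\subsection*{Notation}
We write $\N=\{0,1,2,\dots\}$.
The symbol $O(\|f\|)$ stands for a number whose absolute value is at most a universal constant times $\|f\|$.
The points of $f(P_f)$ are called \emph{ends}.
Contours are oriented so that the two sheets of a fold lie on the left.
This divides the ends into initial and terminal ones, and a realization can exist only if $\varphi$ pairs initial with terminal ends, which we assume.
A counterclockwise circle is called \emph{positive}.
We fix a type, and speak of the oriented or the non-orientable case accordingly.

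\section{Local modifications}\label{moves}

\begin{definition}
A \emph{branched extension} of $f$ is a map $G\colon X\to\R^2$ on a compact, possibly disconnected surface with $\partial X=P$, which agrees with $f$ on a collar and is stable apart from finitely many interior \emph{branch points}.
These are modelled on $z\mapsto z^2$, and have distinct values off the contour.
In the oriented case $X$ is required to be oriented, inducing $\sigma$.
If $G$ has $c$ cusps, $b$ branch points, $l$ loops and $n$ nodes, we set
$$\mu(G)=\tfrac12\bigl(\chi(X)+c+b\bigr)+l+n.$$
\end{definition}

It suffices to construct such maps topologically, with the right local models over $\R^2$.
Indeed, a homeomorphism over $\R^2$ between two regular germs or two fold germs is smooth (for folds it reads $(x,y)\mapsto(x,\pm y)$ in suitable coordinates), so the models form a smooth atlas.
By the classification of surfaces, a connected $X$ is determined relative to its collar by its type and Euler characteristic.

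A \emph{sheet} over a region of the plane is a lift of that region to $X$.
In the oriented case a sheet has sign $+$ or $-$ according to whether $G$ preserves or reverses its orientation.
Conditions on signs are to be ignored in the non-orientable case.

The following operations are standard.
For bands compare \cite{hac,gut,dk}, and for the deltoid see for instance \cite[Appendix]{rya2}.

\begin{itemize}
\item \textbf{Sphere.} Add to $X$ the double of a disc in the plane.
The contour gains a positive circle.
\item \textbf{Band.} Take an embedded path in the complement of the contour that joins two fold values and reaches both from the right.
Cut $X$ along two short fold segments there, and insert two copies of a thin rectangle around the path, glued to each other along their long sides.
The contour undergoes an oriented band surgery.
There are two ways to attach the second end; in the oriented case we match the signs.
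\item \textbf{Hole.} Remove the interiors of two sheets of opposite signs over a small disc, and glue their boundaries.
\item \textbf{Slit.} Cut two sheets of equal sign along the same path, and reglue them crosswise.
A branch point appears at each end of the path.
\item \textbf{Lips.} Create in a sheet a small loop with two cusps and embedded image.
\item \textbf{Deltoid.} Perturb $z^2$ to $z^2+\delta\bar z$ near a branch point, with $\delta>0$ small.
This replaces it by a loop with three cusps and embedded image.
All three cusps point to the same side of the loop.
\item \textbf{Cross-cap} (non-orientable case only). Remove the disc $|z|<\delta$ around a branch point, and identify $z$ with $-z$ for $|z|=\delta$.
This gives a one-sided loop of fold points with embedded image.
\end{itemize}
The curves created by lips and deltoids run counterclockwise.
A sphere over a small disc, followed by a band from its circle to the old contour, will be called a \emph{finger}.
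A finger does not change $X$, $c$, $b$, $l$ or $n$.

Three further operations exchange branch points for other singularities.
Let $D$ be a closed disc in the plane.
A \emph{full sheet} is a sheet over $D$, and a \emph{half-sheet} is a sheet over the part of $D$ to the left of an oriented embedded chord.
To \emph{join} two of these, cut both along a path from an interior point to $\partial D$ and reglue crosswise.
The result is a disc with one branch point.
Its part over $\partial D$ does not depend on the point or the path, so the branch value can be moved freely in the common domain.

A \emph{junction} consists of two parallel, coherently oriented folds over $D$, with half-sheets $A_\pm$ for the right one and $B_\pm$ for the left one, such that $A_+$ is joined to $B_+$ and $A_-$ to $B_-$.
A branch point is \emph{attached} to one side of a fold if, over some disc, it joins the half-sheet on that side to a full sheet.
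The branch points of a junction are attached to the two sides of its left fold.

\begin{lemma}\label{trades}
\begin{enumerate}[(a)]
\item A node can be exchanged for a junction, and conversely.
The contour of the junction is the oriented smoothing of the node, and its source has Euler characteristic smaller by $2$.
\item A branch point attached to a fold can be exchanged for a cusp pointing to the same side, and conversely.
\item Two branch points attached over the same disc to the two sides of a fold, and to distinct full sheets, can be exchanged for a \emph{curl} of the contour with one node.
\end{enumerate}
In (b) and (c) the pair $(X,S(G))$, where branch points are not counted in $S(G)$, is unchanged up to homeomorphism.
\end{lemma}

\begin{proof}
(a) Take two half-sheets whose chords cross once, and cut both along a path from the crossing through the common quadrant to $\partial D$.
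Regluing crosswise along the whole path would give two nested half-sheets, one with a convex and one with a concave corner.
Reglue crosswise only along an initial part of the path, and as before along the rest.
This gives the two nested half-sheets joined, and changes nothing over $\partial D$.
We call this operation, or its inverse, a \emph{switch}.
It replaces two discs by one.
Now apply a switch on each side of the two folds, and round the corners.

(b) The half-sheet joined to the full sheet, together with the other half-sheet, is a disc.
Its boundary runs over the arc $L\subset\partial D$ left of the chord and one further full turn, and then back over $L$.
The boundary of the standard cusp over a disc does the same, $L$ being the triply covered arc.
So either disc can be substituted for the other.

(c) Make a hole in the two full sheets, just to the right of the fold.
The near side of the new circle forms a junction with the fold.
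Exchange it for a node.
This merges the new loop with the fold, and the piece over $D$ is again a disc.
\end{proof}

The effects of these operations are as follows.
The first row assumes that the new circle misses the contour.
$$
\begin{array}{l|rrrrr|r}
&\chi&c&b&l&n&\mu\\ \hline
\text{sphere}&2&0&0&1&0&2\\
\text{band from a loop to another component}&-2&0&0&-1&0&-2\\
\text{band between two different arcs}&-2&0&0&0&0&-1\\
\text{hole}&-2&0&0&1&0&0\\
\text{slit}&-2&0&2&0&0&0\\
\text{lips}&0&2&0&1&0&2\\
\text{deltoid}&0&3&-1&1&0&2\\
\text{cross-cap}&-1&0&-1&1&0&0\\
\text{junction to node, absorbing a loop}&2&0&-2&-1&1&0\\
\text{branch point to cusp}&0&1&-1&0&0&0\\
\text{two branch points to a curl}&0&0&-2&0&1&0
\end{array}
$$
Only the third row changes the pairing of the ends; it exchanges the terminal ends of the two arcs.

One combination will be needed repeatedly.
Let a finger end just to the left of a fold with sheets $A_\pm$.
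The side of the finger facing this fold is parallel to it and coherently oriented.
Make slits along that side between $A_\pm$ and the sheets $B_\pm$ of the finger.
This lowers $\chi$ by $4$ and creates a \emph{pair of junctions}, one at each end of the slits.

\begin{proposition}\label{increments}
Suppose that $(c,l,n)$ occurs on $W$.
Let $(a,e,i,j)\in\N^4$ satisfy $a\leq e+i+j$ and one of the following:
\begin{enumerate}[(i)]
\item $e\geq1$;
\item $a\equiv i \bmod 2$;
\item $W$ is non-orientable, $a\geq3$ and $i\geq2$.
\end{enumerate}
Then $(c+2e,l+i,n+j)$ occurs on the surface of the same type with Euler characteristic $\chi(W)-2a$.
\end{proposition}

\begin{proof}
We first realize some special vectors $(a,e,i,j)$, working over a small disc around an end.
There the contour is a single segment and has connected complement, so bands and fingers can pass from its right side to its left side.
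\begin{itemize}
\item $(1,0,1,0)$: make a hole in the two sheets of the fold.
\item $(0,1,1,0)$: create lips. Banding them to the arc gives $(1,1,0,0)$.
\item $(0,0,2,0)$: add a small sphere, and connect it to a sheet by a hole.
\item $(0,0,0,1)$: add a sphere over a small disc centred at the end, and band its circle to the arc.
\item $(0,1,0,0)$: add the same sphere, exchange the node for a junction, and turn both branch points into cusps.
Using cross-caps instead of cusps gives $(1,0,2,0)$.
\item $(2,0,0,2)$, $(2,1,0,1)$, $(3,0,2,1)$: send a finger from the arc around the end, and create a pair of junctions.
Turn the branch points of the first into a curl, and those of the second into a curl, two cusps or two cross-caps, respectively.
\end{itemize}
Each construction replaces some discs in $W$ by a surface without closed components, and so preserves connectedness and non-orientability.
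Those without cross-caps respect orientations.

In general write $a=e'+i'+j'$ with $0\leq e'\leq e$, $0\leq i'\leq i$, $0\leq j'\leq j$, making first $i'$ and then $e'$ as large as possible.
We claim that $(a,e',i',j')$ is a sum of copies of
$$(1,0,1,0),\quad(1,1,0,0),\quad(2,0,0,2),\quad(2,1,0,1),$$
and that $(0,e-e',i-i',j-j')$ is a sum of special vectors with first entry $0$.
For this it suffices that $e'\geq1$ if $j'$ is odd, and that $e-e'\geq1$ if $i-i'$ is odd.
Under (i) both hold, because $j'>0$ forces $e'=e$ and $i'<i$ forces $e'=0$.
Under (ii) with $e=0$, both $j'$ and $i-i'$ are even.

There remains (iii) with $e=0$ and $a\not\equiv i$.
If $j\geq1$, subtract $(3,0,2,1)$.
If $j=0$, then $a<i$, and we subtract $(1,0,2,0)$.
Either way the inequality persists and (ii) applies.
\end{proof}

\section{Two Invariants of the Boundary Curve}\label{invariants}

Near a point of $P_f$ write $f(x,y)=(x,y^2)$.
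Since $P$ is transverse to both axes, it is a graph $y=g(x)$ with $g'(0)\neq0$, and we may assume that the collar contains the positive $x$-axis.
Hence near an end the contour is the positive $x$-axis, and $\gamma$ is the curve $y=g(x)^2$.
We call the half of $\gamma$ with $x>0$ the \emph{near edge}, and the other half the \emph{far edge}.
One sheet of the collar covers the horn between the contour and the near edge, with angle $0$.
The other covers the region above the contour and the far edge, with angle $\pi$.

Orient $\gamma$ away from the ends so that the collar lies on its left.
Write $\gamma=\gamma_++\gamma_-$ according to the sign of the collar; in the non-orientable case use any orientation of the collar for this.
By the local model, $\gamma_+-\gamma_-$ is a cycle.

Let $\beta$ be a path in general position coming from infinity.
We write $\beta\cdot Z$ for its intersection number with an oriented curve $Z$, a crossing from the right of $Z$ to the left counting $+1$.
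Put
$$
h(\beta)=\begin{cases}
\max(-\beta\cdot\gamma_+,\,-\beta\cdot\gamma_-)&\text{in the oriented case},\\
\lceil-\beta\cdot\gamma/2\rceil&\text{in the non-orientable case}.
\end{cases}
$$

\begin{definition}
The \emph{depth} of $f$ is
$$d(f)=\min_\beta\,\max_{\beta'}\,h(\beta').$$
Here $\beta$ runs through the paths from infinity to an end which, before their last point, avoid the ends and the double points of $\gamma$ and meet $\gamma$ in finitely many transverse crossings.
The path $\beta'$ runs through the initial parts of $\beta$ that stop off $\gamma$.
\end{definition}

A \emph{system} is a compact oriented $1$-submanifold $Z\subset\R^2$ whose boundary is the set of ends, and which agrees near each end with the oriented contour prescribed by $f$.
It consists of $k$ arcs and some circles.
Let $m_\pm$ be the winding number functions of the cycles $Z+\gamma_\pm$.
The number
$$u_Z=\beta\cdot Z-h(\beta)$$
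depends only on the last point of $\beta$, since it equals $\min(m_+,m_-)$ in the oriented case and $\lfloor(m_++m_-)/2\rfloor$ otherwise.
For an end $p$ let $u_Z(p)$ be its value just below the $x$-axis of the local model.
Let $\rho$ denote the total turning of the tangent of an oriented curve, measured in full turns.
For $\gamma$ we sum over the oriented pieces.

\begin{definition}
Let $k=1$, with ends $p$ and $q$, and let $\alpha$ be a system without circles.
We put
$$\kappa(f)=\rho(\alpha)+\tfrac12\rho(\gamma)-u_\alpha(p)-u_\alpha(q).$$
\end{definition}

This does not depend on $\alpha$.
Any two simple arcs joining two given punctures of a three-punctured sphere are isotopic \cite[Proposition 2.2]{fm}.
So two choices of $\alpha$ differ by an isotopy that is fixed near $p$ and $q$, which changes no term, and by full twists about $p$ and $q$.
A twist about an end changes $\rho(\alpha)$ and the value of $u_\alpha$ at that end by the same amount $\pm1$.

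\begin{lemma}\label{identity}
Let $k=1$, and let $Z$ be a system with $r$ circles, $r'$ of which have the arc on their right.
Then
$$\rho(Z)+\tfrac12\rho(\gamma)+r=\kappa(f)+u_Z(p)+u_Z(q)+2r'.$$
\end{lemma}

\begin{proof}
Add the circles one at a time.
A circle of turning $\epsilon=\pm1$ contributes $1+\epsilon$ to $\rho(Z)+r-u_Z(p)-u_Z(q)$ if it does not enclose the arc, and $1-\epsilon$ if it does.
This is $2$ if the arc is on its right, and $0$ otherwise.
\end{proof}

Let $G\colon X\to\R^2$ be a branched extension.
After a small perturbation its nodes and cusp values lie off $\gamma$.
Round off the cusps and smooth the nodes according to the orientation, as in Seifert's algorithm.
We obtain a system $Z(G)$.
Each smoothing changes the number of closed curves by at most one, so $Z(G)$ has at most $l+n$ circles.
The formula in the next lemma is the usual Gauss--Bonnet count; compare \cite{hae} and \cite[Proposition 4.2]{wra}.

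\begin{lemma}\label{gauss}
The system $Z=Z(G)$ satisfies $u_Z\geq0$ and
$$\chi(X)+c+b=2\rho(Z)+\rho(\gamma).$$
In particular, the parity of $\chi(X)+c+b$ depends only on $f$.
\end{lemma}

\begin{proof}
If $Z$ is replaced by the contour itself, then $m_++m_-$ counts the preimages of a point, and in the oriented case $m_\pm$ counts those of sign $\pm$.
Rounding and smoothing produce no new values of $(m_+,m_-)$.
Hence $u_Z\geq0$.

Cut $X$ along its arcs and loops, and pull back the Euclidean metric.
The resulting surface has Euler characteristic $\chi(X)+k$, and $b$ cone points of angle $4\pi$.
Its boundary runs once along $\gamma$ and twice along the contour, with the surface on the left.
A cusp gives two corners, of angles $0$ and $2\pi$, whose contributions cancel.
An end gives corners of angles $0$ and $\pi$, which contribute half a turn.
So $\chi(X)+k=2\rho_0+\rho(\gamma)+k-b$, where $\rho_0$ is the turning of the smooth part of the contour.
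Rounding a cusp adds half a turn to the left, and smoothing a node adds nothing.
Thus $\rho(Z)=\rho_0+c/2$, and the formula follows.
Finally, $\rho(Z)$ is determined modulo $1$ by the directions at the ends.
\end{proof}

\begin{proposition}\label{necessary}
Every stable realization $F$ satisfies \eqref{first}.
If $k=1$, then $\mu(F)-\kappa(f)\in\N$, and so \eqref{second} holds.
\end{proposition}

\begin{proof}
Let $Z=Z(F)$ have $r\leq l+n$ circles.
Disjoint arcs do not separate a planar region.
So there is a path from infinity to an end that crosses no arc of $Z$, and each circle at most once.
Its initial parts satisfy $h(\beta')\leq\beta'\cdot Z\leq r$, because $u_Z\geq0$.
This proves \eqref{first}.
For $k=1$, Lemmas \ref{identity} and \ref{gauss} give
\[\mu(F)-\kappa(f)=(l+n-r)+u_Z(p)+u_Z(q)+2r'.\qedhere\]
\end{proof}

\section{Branched Extensions with Embedded Contour}\label{branched}

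The circles of a system $Z$ divide the plane into \emph{regions}.
These are the vertices of a tree whose edges are the circles, rooted at the unbounded region.
The \emph{level} of a region is the total winding number of the circles around it.
Let $H(Z)$ be the least integer such that some region containing an arc can be reached from the root through regions of level at most $H(Z)$.

\begin{lemma}\label{system}
There is a system $Z$ with $u_Z\geq0$, with $u_Z(p)=0$ at every end $p$, and with $H(Z)\leq d(f)$.
It has $O(\|f\|)$ components.
Away from the ends it meets $\gamma$ in $O(\|f\|)$ transverse crossings, none at a double point of $\gamma$.
\end{lemma}

\begin{proof}
Regard the boundary curve as a graph whose vertices are the ends and the double points.
When a path crosses an edge from right to left, $h$ changes by $0$ or $-1$.
The change is determined by the sign of the edge and the winding number of $\gamma_+-\gamma_-$ beside it, so it depends only on the edge.
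Call the edge \emph{active} if the change is $-1$.
Outside small discs around the vertices, let $Z$ run closely parallel to the active edges, on their left and with the opposite orientation.
There $u_Z=1$ on the thin strips between these edges and $Z$, and $u_Z=0$ elsewhere.

Near a double point, $h$ is a function on the four quadrants, defined up to a constant and monotone across each branch.
A set $\{h\geq j\}$ that is neither empty nor the whole disc is therefore a sector bounded by two active half-edges.
Continue $Z$ along the boundaries of thin, smooth, nested neighbourhoods of these sectors.
This keeps $u_Z\geq0$.

A small circle around an end crosses $\gamma_+$ and $\gamma_-$ in the same sense, so $h$ changes by $\pm1$ along it.
Thus exactly one of the two edges is active.
If it is the near edge, connect the prescribed germ directly to the parallel curve.
If it is the far edge, follow the germ along the $x$-axis, turn upwards across the near edge, and return above $\gamma$ to the parallel curve.
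We call this a \emph{detour}.
In both cases $u_Z\in\{0,1\}$ nearby, and $u_Z=0$ below the axis.

The bounds on components and crossings are clear.
Finally, fix in advance a path $\beta$ attaining $d(f)$, and make the strips and discs small.
Until $\beta$ meets an arc of $Z$ or the disc around its last point, the levels of the regions it visits are numbers $\beta'\cdot Z$, and each of these is a value of $h$ along $\beta$.
Hence $H(Z)\leq d(f)$.
\end{proof}

The next lemma adapts the classical construction of a branched surface bounded by given curves; see \cite{em}.

\begin{lemma}\label{sheets}
Let $Z$ be a system with $u_Z\geq0$ which, away from the ends, is transverse to $\gamma$ and misses its double points.
Then $Z$ is the contour of a branched extension without cusps, with at most one branch point for each crossing of $Z\cup\gamma$.
\end{lemma}

\begin{proof}
In the oriented case we have $m_\pm\geq0$.
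For each sign take the disjoint union of the closures of the sets $\{m_\pm\geq j\}$, $j\geq1$.
At each crossing of the curve $Z+\gamma_\pm$, one of these sheets has a convex corner and one has a concave corner.
Cut both along a short segment from the crossing into the convex corner, and reglue crosswise.
This creates one branch point and lets the boundary pass straight through the crossing.
We obtain a surface $X_\pm$ whose boundary parametrizes $Z+\gamma_\pm$.
Give it the sign $\pm$, and glue $X_+$ to $X_-$ along $Z$.

In the non-orientable case use the sets $\{m_++m_-\geq j\}$, $j\geq1$.
The function $m_++m_-\geq0$ jumps by $1$ across $\gamma$ and by $2$ across $Z$.
Again each crossing has exactly one convex and one concave corner, which we treat as before.
Afterwards two boundary branches run along each segment of $Z$, and we glue them together.

In both cases the two sheets with a corner at an end are those of the local model.
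So the map agrees with $f$ on a collar.
\end{proof}

For the system of Lemma \ref{system} the sheets are planar and have $O(\|f\|)$ boundary edges in total.
Hence $\chi(X)$, $b$ and the number of components of $X$ are $O(\|f\|)$.

\begin{lemma}\label{reduction}
Let the contour of a branched extension without cusps and nodes be a system $Z$.
Then the extension can be modified so that its contour consists of $k$ disjoint arcs inside at most $H(Z)$ nested positive circles.
Each step removes one circle, changes $\chi$ and $b$ by at most $2$, and changes nothing over the ends.
The steps can avoid given disjoint discs around some of the ends, if each disc meets $Z$ only in one segment issuing from its end.
\end{lemma}

\begin{proof}
Choose an embedded path $\beta$ from infinity to an arc, which follows a shortest route in the tree attaining $H(Z)$ and otherwise misses the arcs and the given discs.
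Every region stays connected when the arcs, the discs and $\beta$ are removed from it.
Let $R$ be the region to the right of a circle $Q$.

If $R$ contains an arc, or lies to the right of a second circle, band $Q$ to that arc or circle within $R$, avoiding $\beta$ and the discs.
The intersection numbers along $\beta$ are unchanged and $\beta$ still reaches an arc, so $H$ does not increase.

If $R$ is a disc without arcs, cut $X$ along the loop over $Q$.
The new boundary is a double cover of $Q$.
Extend it over $R$ by two discs, or by one disc with a branch point if it is connected.
The latter does not happen in the oriented case.
This removes $Q$ and leaves $H$ unchanged.

Repeat until neither step applies, and orient each edge of the tree from the right region to the left one.
No vertex has two outgoing edges, so exactly one vertex has none, and it contains all arcs.
Any other leaf must be the root, as the second step does not apply.
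So the tree is a directed path from the root to the region of the arcs.
Its circles are nested and positive, and their number is the final value of $H$.
\end{proof}

\begin{proposition}\label{normal form}
There is a branched extension $G\colon X\to\R^2$ without cusps and nodes such that
\begin{enumerate}[(i)]
\item $X$ is connected and of the given type, and the arcs pair the ends according to $\varphi$;
\item the contour has $r\leq d(f)$ circles, which are nested and positive and enclose all arcs and branch values;
\item $b\geq1$, and $\chi(X)$, $b$, $r$ are $O(\|f\|)$.
\end{enumerate}
In the non-orientable case the parity of $\chi(X)$ can be prescribed.
If $k=1$, then $\mu(G)=\kappa(f)$.
If $k\geq2$, then $\chi(X)$ can afterwards be lowered by any multiple of $4$, keeping (i), (ii), $b$ and $r$.
\end{proposition}

\begin{proof}
Apply Lemmas \ref{system}, \ref{sheets} and \ref{reduction}.
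A positive circle can be pushed outwards across an annulus, by cutting $X$ along its loop and inserting the matching double cover of the annulus.
Starting with the outermost circle, do this until the innermost region $R$ contains the boundary curve and all branch values.
Now the image of every component of $X$ meets $R$.
For a closed component this holds because it has a loop, and all circles are positive and enclose $R$.

In the non-orientable case add one or two projective planes over small discs in $R$, and band their circles to an arc.
Here the projective plane is the unit disc with antipodal boundary points identified, mapped by $z\mapsto z^2$.
It has one branch point and one positive circle.
This makes $X$ non-orientable and adjusts the parity of $\chi(X)$.

For each component of $X$ take a small disc in $R$ over which it has a sheet.
Add a sphere over this disc, connect it to the sheet by a slit, and band its circle to one fixed arc.
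Then $X$ is connected and $b\geq1$.
At most $k-1$ bands between different arcs turn the pairing into $\varphi$.
All these bands exist because the arcs do not separate $R$.
We have used $O(\|f\|)$ operations, which gives (iii).

Nothing has changed over the ends, so $u_Z$ still vanishes there.
For $k=1$, Lemmas \ref{identity} and \ref{gauss} with $r'=0$ give $\mu(G)=\kappa(f)$.
For $k\geq2$, a band between two arcs followed by a band between the two resulting arcs restores the pairing and lowers $\chi(X)$ by $4$.
This can be repeated.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Part (a) is Proposition \ref{necessary}.
For the converse we remove the branch points without changing $\mu$, at the cost of cusps, of nodes or of loops.

\begin{proposition}\label{seeds}
Let $G\colon X\to\R^2$ be given by Proposition \ref{normal form}, possibly with $\chi(X)$ lowered.
There are stable realizations $F_0$ of $(f,\varphi)$ on surfaces of the given type, with $\mu(F_0)=\mu(G)$, of each of the kinds below.
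If $\chi_0,c_0,l_0,n_0$ are the Euler characteristic and the three numbers of $F_0$, then $\chi_0-\chi(X)$, $c_0$, $l_0$ and $n_0$ are $O(\|f\|)$.
\begin{enumerate}[(a)]
\item $\chi_0-\chi(X)$ is even, and $(l_0,n_0)\in\N^2$ is any prescribed pair with sum $r$.
\item $\chi_0-\chi(X)$ is even, $l_0=0$ and $c_0\leq1$.
If $c_0=1$, or in the non-orientable case, the parity of $(\chi_0-\chi(X))/2$ can be prescribed.
\item (Non-orientable case only.) $n_0=0$, and $c_0\in\{0,1\}$ is prescribed.
\end{enumerate}
\end{proposition}

\begin{proof}
For (c), replace every branch point by a cross-cap.
This gives $c_0=0$.
For $c_0=1$, also send a finger around an end and make one slit between a sheet of the finger and a sheet of the fold.
Both new branch points are attached to the finger.
Turn one into a cusp and the other into a cross-cap.

For (a) and (b) we proceed in three steps.

\emph{Step 1: collecting the branch points.}
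Choose a disc $E$ in the innermost region that misses the arcs and has all branch values in its interior.
Add a sphere over $E$, with sheets $A_\pm$, and a sphere over a small disc $E'$ inside $E$ away from the branch values.
Replace each branch point by a deltoid, and band each deltoid to $\partial E'$ inside $E$.
This produces one embedded counterclockwise curve in the interior of $E$, carrying all $3b$ cusps.
Band $\partial E$ to an arc.
The cusped curve is then no longer separated from the arcs, and we band it to an arc at a point of $\partial E'$.

We have used two spheres, $b$ deltoids and $b+2$ bands, so $\mu$ is unchanged.
The contour is still embedded.
All cusps lie on a segment $I$ of an arc, and $A_\pm$ are intact sheets over a neighbourhood of $I$.

\emph{Step 2: absorbing circles.}
Let $Q$ be one of the $r$ circles.
Send a finger towards $Q$ from the next circle inside it, or from an arc (away from $I$) if $Q$ is innermost.
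Create a pair of junctions with $Q$, and exchange one of them for a node.
This absorbs one loop.
Turn the branch points of the other junction into two cusps, or into a curl.
The total cost is one node or two nodes, respectively.
These operations are independent for different circles.
Absorbing $n_0$ circles in the first way proves (a).
For (b), absorb all circles in the second way and continue.

\emph{Step 3: removing cusps.}
Label the two sides of the fold along $I$ by $+$ and $-$, using the signs in the oriented case.
By Lemma \ref{trades}(b), turn the cusps into attached branch points over disjoint small discs along $I$.
Group them into consecutive pairs, with at most one left over.

A branch point attached to the side $\epsilon$ can be removed by a curl once we supply a branch point attached to the side $-\epsilon$ over the same disc.
We supply it as one end of a slit, running closely along $I$, between the sheet on the side $-\epsilon$ and $A_{-\epsilon}$.
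If the two members of a pair are on the same side, then one slit serves both, and two curls result.
If they are on opposite sides, run a slit from each of them to a third disc between them.
Over that disc the two remaining ends are attached to opposite sides, and three curls result.

If a branch point is left over, we may turn it back into a cusp.
Alternatively, we may remove it by a short slit and a curl, and turn the other end of the slit into a cusp.
Both choices give $c_0=1$, and their Euler characteristics differ by $2$.

If none is left over, then $c_0=0$.
Modulo $2$, the number of slits in this step is the number of pairs plus the number of cusps on the side $+$.
In the non-orientable case we may attach the band of one deltoid in Step 1 in the other way.
This moves its three cusps to the other side, and so changes $\chi_0$ by $2$ modulo $4$.
This proves (b).

By the table, $\mu$ and the pairing are preserved in all three constructions.
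Each uses $O(\|f\|)$ operations.
Connectedness and type are preserved for the same reason as in Proposition \ref{increments}.
\end{proof}

We need one result of Wrazidlo \cite[Theorem 1.2(b), Corollary 7.2]{wra}: in the oriented case, for a realization without cusps,
\begin{equation}\label{parity}
l-\chi(W)/2 \pmod 2\quad\text{depends only on }(f,\varphi)\text{ and }\sigma.
\end{equation}

We turn to part (b) of the theorem, with $C$ large compared with the universal constants above.
Let $(c,l,n)$ be as in the statement.
Take $G$ from Proposition \ref{normal form} with $\chi(X)\equiv\chi(W)\bmod 2$, which is automatic in the oriented case.
Choose $F_0$ in Proposition \ref{seeds} as follows.
\begin{itemize}
\item If $c\geq C\|f\|/3$, take kind (a) with $l_0\leq l$ and $n_0\leq n$.
This is possible since $r\leq d(f)\leq l+n$.
\item Otherwise, if $n\geq C\|f\|/3$, take kind (b).
\item Otherwise $W$ is non-orientable and $l\geq C\|f\|/3$.
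Take kind (c) with $c_0\equiv c\bmod 2$.
\end{itemize}
By Lemma \ref{gauss} we have $\chi_0\equiv\chi(W)$ and $c_0\equiv c$ modulo $2$ in each case.
Therefore
$$(a,e,i,j)=\bigl(\tfrac12(\chi_0-\chi(W)),\ \tfrac12(c-c_0),\ l-l_0,\ n-n_0\bigr)$$
lies in $\N^4$, and $a\geq3$.

If $k=1$, then $\mu(F_0)=\kappa(f)$, and $a\leq e+i+j$ is exactly \eqref{second}.
If $k\geq2$, we lower $\chi(X)$ by a multiple of $4$ before choosing $F_0$, in such a way that $a\geq3$ still holds but $a=O(\|f\|)$, with a constant independent of $C$.
As $e+i+j\geq C\|f\|/6-O(\|f\|)$, we again get $a\leq e+i+j$.

It remains to check one of the conditions (i)--(iii) of Proposition \ref{increments}.
For kind (a) we have (i), and for kind (c) we have (iii).
For kind (b), condition (i) holds unless $c=c_0$.
If $c_0=1$ or $W$ is non-orientable, we choose the parity in Proposition \ref{seeds}(b) so that (ii) holds.
If $W$ is oriented and $c=c_0=0$, then (ii) follows from \eqref{parity}.
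Hence $(c,l,n)$ occurs on $W$.

For part (c) we may assume, by part (b), that $\chi(W)>-C\|f\|$.
For given $f$ this leaves finitely many choices of $W$ and $\varphi$.
Fix one of them, and consider the set of pairs $(c,l)$ of its realizations.
Every subset of $\N^2$ has finitely many minimal elements.
So there are finitely many realizations such that every pair in this set is the pair of one of them plus an element of $2\N\times2\N$.
A small perturbation away from $P$ makes them stable without changing $c$, $l$ or $\varphi$.
Let $K(f)\geq C\|f\|$ bound their numbers of nodes, over all choices.
Proposition \ref{increments}(ii) with $a=0$ now completes the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{proof2}

The given realization can be perturbed to a stable one, and Proposition \ref{increments} adds any number of nodes.
So $\nu$ exists.
We enlarge $K(f)$ so that $K(f)\geq d(f)$ for each of the finitely many types.
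If $k\geq2$, then $(0,l,K(f))$ is admissible.
If $k=1$, then $t$ is an integer with $t\leq\nu$ by Proposition \ref{necessary}, and $(0,l,\max(t,K(f)))$ is admissible.
Thus (a) and (b) follow from Theorem \ref{main1}(c).

For part (c) we must cancel branch points against each other without creating nodes.

\emph{Step 1: an extension whose branch points all have sign $+$.}
The cycle $\gamma_+-\gamma_-$ orients each component $Q$ of the boundary curve.
Reversing $\sigma$ if necessary, we may assume that some outermost component is positive.
For each $Q$ draw arcs close to $Q$ as in the proof of Lemma \ref{system}, with the edges of $\gamma_-$ in place of the active edges.
If $Q$ is not positive, add a positive circle closely surrounding $Q$ and these arcs.

Consider $Q$ on its own.
The function $m_-$ is $1$ on the thin regions between the arcs and $\gamma_-$ and $0$ elsewhere, increased by $1$ inside the added circle if there is one.
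The function $m_+$ is $m_-$ plus the winding number of $Q$.
Both are non-negative.
Apply the construction of Lemma \ref{sheets} to each $Q$ separately, and let $G\colon X\to\R^2$ be the disjoint union.
Its contour is a system $Z$ with $H(Z)=0$.

The only crossings in this construction come from detours.
A detour at an end $p$ cuts off from the horn a small region $M_p$ on which $m_+=2$.
It gives one branch point, which joins a sheet of sign $+$ over $M_p$ to a second sheet of sign $+$.
Near $p$ this second sheet covers everything below the returning part of the detour and the rest of the near edge.
In particular it covers a whole neighbourhood of $p$.

Choose a small disc $N_p$ containing $M_p$ and meeting $Z$ in one segment.
Let $J_p\subset N_p$ be the following path.
It starts at the branch value, goes down across the positive $x$-axis, passes below $p$, and goes up on the side $x<0$, across the far edge and the returning part of the detour, to $\partial N_p$.
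It crosses $Z$ exactly twice, both times from left to right.
Of its two lifts starting at the branch point, one reaches the fold at the first crossing, and the other at the second.

\emph{Step 2: cancellation.}
Both $X$ and $W$ are oriented with boundary $P$, so $\chi(X)\equiv\chi(W)\bmod 2$.
By Lemma \ref{gauss} the number of branch points is even.
Use Lemma \ref{reduction} to remove all circles, avoiding the discs $N_p$.
The arcs and the discs now form a disjoint union of contractible sets.

Let $p$ and $q$ be two ends with branch points.
Since $k\geq2$, there is a third end.
Join it to infinity by a ray that otherwise misses the contour, and that meets the discs at most in an initial segment.
The complement of the arcs, the discs and the ray is connected.
Through it, connect $J_p$ and $J_q$ to an embedded path $J$ between the two branch values.
This path crosses the contour four times.
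Attach a band along the part of $J$ between the second and third crossings.
Then attach a thinner band along the part between the first and fourth.

The bands connect sheets of equal sign, so both lifts of $J$ now run from one branch point to the other.
A neighbourhood of their union is a double cover of a disc with two branch points.
This is an annulus whose boundary circles each cover the boundary of the disc once.
Replace it by two unbranched sheets.
The two branch points disappear, and the contour is still a system, with at most two circles.
The ray shows that $H=0$, so Lemma \ref{reduction} removes these circles while avoiding the remaining discs.
Repeat until no branch points are left.

\emph{Step 3: conclusion.}
We now have a fold map whose contour consists of $k$ disjoint arcs.
Its source has no closed component, since that would contain a loop.
As every component of $P$ meets $S(f)$, every component of the source contains an arc.
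Bands between different arcs make the source connected, and then turn the pairing into $\varphi$.
So $(0,0,0)$ occurs on a surface of type $\sigma$ with Euler characteristic $\chi_0=O(\|f\|)$.
Further pairs of bands lower $\chi_0$ by multiples of $4$, until $a=(\chi_0-\chi(W))/2$ is $0$ or $1$.
By \eqref{parity} we have $a\equiv l\bmod2$, and hence $a\leq l$.
Proposition \ref{increments}(ii), applied to $(a,0,l,0)$, shows that $(0,l,0)$ occurs on $W$.
Theorem \ref{main2} is proved.

\section{Applications}\label{applications}

In one situation Theorem \ref{main1} leaves no triple undecided.

\begin{corollary}
Let $k=1$, and let $W$ be non-orientable with $\chi(W)\leq-2C\|f\|-2|\kappa(f)|$.
Then a triple occurs if and only if it is admissible.
\end{corollary}

\begin{proof}
Inequality \eqref{second} gives $c+l+n\geq C\|f\|$, so Theorem \ref{main1}(b) applies.
\end{proof}

\begin{example}[One arc and two arcs]
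Restrict $(x,y)\mapsto(x,y^2)$ to the disc of radius $1$ centred at $(0,-1/2)$, and let $f$ be its germ along the boundary.
The boundary curve is embedded, and the contour is a segment below which the map has no values.
Hence $d(f)=0$, and $\kappa(f)=1/2$ by Lemma \ref{gauss}.
On the orientable surface of genus $g$ with one boundary circle, every stable realization therefore satisfies
$$n+l+c/2\geq g.$$
For fold maps, $l\equiv g\bmod 2$ by \eqref{parity}.
Conversely, Proposition \ref{increments}(ii) applied to the disc realizes all triples $(0,l,n)$ with these two properties.
Thus $\nu=\max(0,g-l)$.

Now place two copies of this disc side by side and attach $g+1$ bands in succession, each between the two current arcs.
We get a fold map on the surface of genus $g$ with two boundary circles that has neither loops nor nodes.
\end{example}

\begin{example}[Depth]
Enlarge any boundary condition by $j$ circles without fold points, embedded concentrically around the old boundary curve, with their collars on the outside.
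Choose $\sigma$ so that all of them have sign $+$.
A path from infinity has $h=j$ just after it first enters the innermost one, so $d(f)\geq j$.
Hence $l+n\geq j$, however large the genus and the number of cusps may be.
In particular the bound in Theorem \ref{main2}(b) must depend on $f$.
\end{example}

Finally we show that a threshold for $c+n$ is needed.

\begin{proposition}\label{curls}
Let $W$ be orientable.
Let $D$ be a round disc without ends that the boundary curve crosses just once, transversely to $\partial D$, in a chord with one counterclockwise curl.
Then every stable realization has a node or a cusp value in $D$.
\end{proposition}

\begin{proof}
Suppose that $F$ has neither.
Shrink $D$ slightly so that $\partial D$ is transverse to the contour.
Cut $W$ along $S(F)$, and let $Y$ be the component of the preimage of $D$ that contains the curled chord in its boundary.
Then $Y$ is immersed in $D$ with convex corners.
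Let it have $s$ boundary components.

Loops in $W$ are two-sided, so a boundary component coming from a loop inside $D$ is embedded and has turning $\pm1$.
Every other boundary component consists of counterclockwise arcs of $\partial D$ and of chords, all embedded except the curled one.
Straightening the embedded chords does not change the turning, and straightening the curled chord lowers it by $1$.
The resulting closed curves turn only to the left, so each has turning at least $1$.
The Gauss--Bonnet formula gives $\chi(Y)\geq2-(s-1)$, which contradicts $\chi(Y)\leq2-s$.
\end{proof}

Insert $j\geq2$ small curls of this kind into the boundary curve of a fixed pattern.
This increases $\|f\|$ by $j$, and forces $c+n\geq j$ on every orientable $W$.
On the other hand, Propositions \ref{seeds}(b) and \ref{increments} give realizations with $c\leq1$ on orientable surfaces of arbitrarily large genus, and on each of them $l$ can be made arbitrarily large.
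For large $l$ the triple $(c,l,j-2)$ is admissible but does not occur.
So the bound for $c+n$ in Theorem \ref{main1}(b) is best possible up to the value of $C$.

\end{document}
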